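\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\tth}{^{\operatorname{th}}}

\begin{document}

\title[Recognizing sparse permutation polynomials]{On recognizing sparse
permutation polynomials over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenstra and Kayal showed that one can decide in polynomial time whether a
polynomial permutes a finite field, provided that all of its coefficients are
listed. If only the nonzero terms are listed, then a construction of Cheng,
Hill and Wan shows that the problem is $\coNP$-complete in characteristic~$2$,
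but their construction does not apply to prime fields. We show that over prime
fields there is no polynomial-time test, and not even a system of short
certificates, unless $\NP=\coNP$. There is no randomized polynomial-time test
unless $\NP\subseteq\Ppoly$. The same holds for complete mappings,
orthomorphisms and involutions. For fields of any fixed degree $k\ge 2$ over
the prime field, we prove $\coNP$-completeness under zero-error randomized
reductions.
\end{abstract}

\maketitle

\section{Introduction}

One says that $f\in\F_q[x]$ is a \emph{permutation polynomial} when
$c\mapsto f(c)$ is a bijection of $\F_q$. Since the time of Hermite and
Dickson, much of the work on these polynomials has consisted of criteria for
recognizing them; see \cite[Ch.~7]{LN}. The algorithmic form of this problem
was raised by Lidl and Mullen~\cite{LM}, who asked for a test faster than
evaluating $f$ at every element of the field.

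For polynomials of small degree the problem has been solved. Following work of
von zur Gathen~\cite{G} and Shparlinski~\cite{S}, Ma and von zur
Gathen~\cite{MG} gave a zero-error randomized test whose running time is
polynomial in $\deg f$ and $\log q$. Deterministic tests with such a running
time were then found by Lenstra and by Kayal (see \cite{K}).

However, many of the permutation polynomials in the literature have few terms
and a degree comparable to a power of $q$. Such a polynomial is naturally given
in \emph{sparse form}, as a list of its nonzero coefficients together with the
corresponding exponents, all written in binary. The above tests can take time
exponential in the length of this list. One would like to know whether there is
an efficient test for sparse polynomials. Failing that, one could hope for a
general criterion which provides every sparse permutation polynomial with a
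short and easily checked proof of its bijectivity.

In characteristic $2$ neither exists, under the usual hypotheses of complexity
theory. Using a circuit due to Durand~\cite{Du}, Cheng, Hill and
Wan~\cite[\S4.1]{CHW} associated to any instance of 3-SAT a sparse polynomial
over a field $\F_{2^m}$ which is a permutation precisely when the instance is
unsatisfiable. Their construction treats $\F_{2^m}$ as a vector space of large
dimension, and they point out that it does not readily adapt to prime fields.
Over prime fields they left open whether even the more general problem of
counting the values of a sparse polynomial is hard \cite[\S6]{CHW}. We show
that the recognition problem is already hard.

\begin{thm}
\label{main}
Let $\mathcal P$ be the set of pairs $(p,f)$ in which $p$ is prime and
$f\in\F_p[x]$, given in sparse form, permutes\/ $\F_p$. Then
\begin{enumerate}
\item $\mathcal P\in\NP$ if and only if $\NP=\coNP$;
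\item $\mathcal P\in\Ppoly$ if and only if $\NP\subseteq\Ppoly$.
\end{enumerate}
Both assertions remain true if permutations are replaced by complete mappings,
by orthomorphisms, or by involutions.
\end{thm}

Here a permutation polynomial $f$ is a \emph{complete mapping} if $f+x$ is also
a permutation, an \emph{orthomorphism} if $f-x$ is also a permutation, and an
\emph{involution} if it is its own inverse as a function on the field. Part~(1)
says that, unless $\NP=\coNP$, there is neither a polynomial-time test nor a
general criterion of the kind described above. Since
$\mathsf{BPP}\subseteq\Ppoly$, part~(2) and the Karp--Lipton theorem show that
a randomized polynomial-time test would collapse the polynomial hierarchy. We
refer to \cite{AB} for these classes and facts.

The closest earlier result over prime fields is due to Bi, Cheng and
Rojas~\cite{BCR}, who proved that deciding whether a sparse polynomial has a
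root in $\F_p$ is $\NP$-hard under randomized reductions. They use an encoding
of truth assignments by roots of unity which goes back to Plaisted~\cite{P},
and so do we. The obstacle in passing from roots to permutations is that a
sparse polynomial has no reason to be injective. It is true that
$xH(x)^{p-1}$ permutes $\F_p$ exactly when $H$ has no nonzero root, but this
polynomial is in general no longer sparse. We avoid taking any power. Instead we
arrange that our polynomial has only a few values, and we translate these values
into a run of consecutive power residues.

To state the result, let a \emph{formula of size $n$} (where $n\ge 3$) be a
conjunction of at least one and at most $n$ clauses in the Boolean variables
$y_1,\dots,y_n$, each clause being a disjunction of literals in three distinct
variables. Unsatisfiability of such formulas is $\coNP$-complete. Let $d$ be
the product of the first $n$ primes. We call $(p,a)$ an \emph{$n$-good pair} if
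$p$ is a prime congruent to $1$ modulo $d$, and $a\in\F_p^*$ is such that
\begin{itemize}
\item $a^{(p-1)/d}$ has order $d$, and
\item $(a+j)^{(p-1)/d}=1$ for $1\le j\le 2n+1$.
\end{itemize}
This notion does not involve any formula.

\begin{thm}
\label{reduction}
For each $n\ge 3$ there is an $n$-good pair with $\log p=O(n^2\log n)$.
Given any $n$-good pair $(p,a)$ and any formula $\Phi$ of size $n$, one can
compute in deterministic time $(n\log p)^{O(1)}$ two polynomials
$f,g\in\F_p[x]$, each having $O(n^4\log^3 n)$ terms, such that:
\begin{enumerate}
\item if $\Phi$ is unsatisfiable, then $f$, $f+x$ and $f-x$ all
permute\/ $\F_p$, and $g$ is an involution;
\item if $\Phi$ is satisfiable, then neither $f$ nor $g$ permutes\/ $\F_p$.
\end{enumerate}
\end{thm}

Goodness of a pair can be checked in polynomial time, so Theorem~\ref{reduction}
shows that $\mathcal P$ is $\coNP$-complete under the $\gamma$-reductions of
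Adleman and Manders~\cite{AM}. We do not know how to \emph{find} a good pair
efficiently. Thus we do not obtain a deterministic or randomized reduction over
prime fields, and we do not rule out a polynomial-time test under the sole
hypothesis $\mathsf P\ne\NP$. In a proper extension of the prime field no such
pair is needed, and there we can say more.

\begin{thm}
\label{ext}
Fix $k\ge 2$. The problem of deciding, for a prime $p$ and a polynomial
$f\in\F_p[x]$ in sparse form, whether $f$ permutes\/ $\F_{p^k}$ is
$\coNP$-complete under zero-error randomized many-one reductions.
\end{thm}

We prove Theorems~\ref{main} and \ref{reduction} in Section~\ref{sec proofs},
and Theorem~\ref{ext} in Section~\ref{sec ext}.

{\bf Notation:} The letter $p$ always denotes a prime, and $q$ a power of $p$.
For $d$ coprime to $p$, we write $\mu_d$ for the subgroup of order $d$ in
$\overline{\F}_p^{\,*}$. We identify the truth values ``false'' and ``true''
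with $0$ and $1$.

\section{Proofs}
\label{sec proofs}

We use the following standard criterion, in the form given by
Zieve~\cite[Lemma~2.1]{Z}. An earlier version is due to Wan and
Lidl~\cite{WL}.

\begin{lemma}
\label{criterion}
Let $r,s,d$ be positive integers with $sd=q-1$, and let $h\in\F_q[x]$. The
polynomial $x^rh(x^s)$ permutes\/ $\F_q$ if and only if $\gcd(r,s)=1$ and
$x^rh(x)^s$ permutes $\mu_d$.
\end{lemma}

We need only the case in which $h^s$ takes at most two values on $\mu_d$.

\begin{cor}
\label{two}
Write $q-1=sd$ with $d\ge 2$, and let $\omega$ be either $0$ or a generator of
$\mu_d$. Let $S$ be a proper subset of $\mu_d$ which is closed under inversion.
Suppose that $h\in\F_q[x]$ satisfies $h(\zeta)^s=\omega$ for $\zeta\in S$ and
$h(\zeta)^s=1$ for $\zeta\in\mu_d\setminus S$. Then, for $r\in\{1,q-2\}$, the
polynomial $x^rh(x^s)$ permutes\/ $\F_q$ if and only if $S$ is empty.
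\end{cor}

\begin{proof}
Since $r\equiv\pm1\pmod{q-1}$, we have $\gcd(r,s)=1$, and $x^r$ permutes each of
the sets $S$ and $\mu_d\setminus S$. Hence $x^rh(x)^s$ permutes
$\mu_d\setminus S$ and maps $S$ onto $\omega S$. By Lemma~\ref{criterion},
$x^rh(x^s)$ permutes $\F_q$ if and only if $\omega S=S$. This holds when $S$ is
empty. When $S$ is nonempty it fails for $\omega=0$, and for a generator
$\omega$ it would force $S=\mu_d$, contrary to hypothesis.
\end{proof}

Next we construct a sparse polynomial whose values on $\mu_d$ count violated
clauses.

\begin{lemma}
\label{encode}
Let $\ell_1,\dots,\ell_n$ be distinct primes, different from $p$ and at most $L$,
and put $d:=\ell_1\cdots\ell_n$. Given these primes, the prime $p$, and a
formula $\Phi$ of size $n$, one can compute in time $(nL\log p)^{O(1)}$ a
polynomial $N\in\F_p[x]$, of degree less than $d$ and with at most $nL^3$ terms,
with the following property. There is a function
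$\nu\colon\mu_d\to\{0,1,\dots,n\}$ such that $N(\zeta)$ is the image of
$\nu(\zeta)$ in $\F_p$ for every $\zeta\in\mu_d$, and
\begin{enumerate}
\item $\nu(1/\zeta)=\nu(\zeta)$ for every $\zeta\in\mu_d$;
\item $\nu$ is not identically zero;
\item $\nu$ takes the value $0$ if and only if $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le n$ put
\[
b_i(x):=\frac1{\ell_i}\sum_{j=0}^{\ell_i-1}x^{jd/\ell_i}\in\F_p[x].
\]
If $\zeta\in\mu_d$ then $\zeta^{d/\ell_i}\in\mu_{\ell_i}$, so $b_i(\zeta)$
equals $1$ when $\zeta^{d/\ell_i}=1$ and equals $0$ otherwise. Thus
$\beta(\zeta):=(b_1(\zeta),\dots,b_n(\zeta))$ is a truth assignment, and
$\beta(1/\zeta)=\beta(\zeta)$. The integers $d/\ell_i$ have greatest common
divisor $1$, so the homomorphism
\[
\mu_d\longrightarrow\mu_{\ell_1}\times\dots\times\mu_{\ell_n},\qquad
\zeta\longmapsto(\zeta^{d/\ell_1},\dots,\zeta^{d/\ell_n})
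\]
is injective, and hence bijective. It follows that every truth assignment has
the form $\beta(\zeta)$.

To the literal $y_i$ attach the polynomial $1-b_i$, and to $\neg y_i$ attach
$b_i$. Each of these has at most $L$ terms. To a clause attach the product of
the polynomials of its three literals. This product has at most $L^3$ terms, and
its value at $\zeta\in\mu_d$ is $1$ if $\beta(\zeta)$ violates the clause and
$0$ otherwise. Let $N$ be the sum of these products over all clauses, with
exponents reduced modulo $d$. Since $\log d\le n\log L$, we can expand $N$
within the stated time.

Now let $\nu(\zeta)$ be the number of clauses violated by $\beta(\zeta)$. Then
$N(\zeta)$ is the image of $\nu(\zeta)$, and (1) holds. Surjectivity of $\beta$
gives (3). It also gives (2), because a clause in three distinct variables is
violated by some assignment.
\end{proof}

\begin{remark}
The idea of storing the $i\tth$ variable in the $\ell_i$-component of a root of
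unity is Plaisted's~\cite{P}. It was adapted to $p$-adic and finite fields in
\cite{AIRR} and \cite{BCR}.
\end{remark}

The values of $N$ on $\mu_d$ lie in a short arithmetic progression. The next
lemma lets us translate this progression so as to prescribe the power residue
class of each of its members.

\begin{lemma}
\label{run}
Let $d,m\ge 2$, and suppose that $p=sd+1$ is a prime with $p>m^2d^{2m}$. For any
$\omega_0,\dots,\omega_{m-1}\in\mu_d$ there exists $a\in\F_p$ such that
$(a+j)^s=\omega_j$ for $0\le j<m$.
\end{lemma}

\begin{proof}
Fix an injective homomorphism $\iota\colon\mu_d\to\C^*$. Then
$\chi(c):=\iota(c^s)$ is a character of $\F_p^*$ of order $d$, and we put
$\chi(0):=0$. Let $A:=\F_p\setminus\{0,-1,\dots,-(m-1)\}$, and let $R$ be the
number of elements $a$ with the required property. Then
\begin{align*}
d^mR&=\sum_{a\in A}\,\prod_{j=0}^{m-1}\,\sum_{e=0}^{d-1}
\left(\frac{\chi(a+j)}{\iota(\omega_j)}\right)^e\\
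&=\sum_{0\le e_0,\dots,e_{m-1}<d}\;\prod_{j=0}^{m-1}\iota(\omega_j)^{-e_j}
\sum_{a\in A}\chi\Bigl(\,\prod_{j=0}^{m-1}(a+j)^{e_j}\Bigr).
\end{align*}
The tuple in which every $e_j$ is zero contributes $p-m$.

For the other tuples we use Weil's bound \cite[Thm.~5.41]{LN}: if
$P\in\F_p[x]$ is monic, is not a $d\tth$ power, and has $w$ distinct roots in
$\overline{\F}_p$, then $|\sum_{a\in\F_p}\chi(P(a))|\le(w-1)\sqrt p$. If exactly
$w\ge1$ of the $e_j$ are nonzero, this applies to $P:=\prod_j(x+j)^{e_j}$. Since
$P$ vanishes at $w$ of the $m$ points outside $A$, the sum over $A$ has absolute
value at most $(w-1)\sqrt p+m-w\le(m-1)\sqrt p$. Therefore
\[
d^mR\ge p-m-(d^m-1)(m-1)\sqrt p>p-md^m\sqrt p>0. \qedhere
\]
\end{proof}

\begin{remark}
Estimates of this type are classical. Carlitz and Wells~\cite{CW} used them to
produce permutation polynomials of the form $x^rh(x^s)$ with $d$ fixed, and the
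case $d=2$ is used in \cite{CHW} for polynomials given by straight-line
programs. What matters for us is the number of conditions imposed. One condition
for each element of $\mu_d$ would require, in the above estimate, a prime with
at least $d$ digits, and our $d$ is exponentially large in $n$. Because $N$ has
so few values on $\mu_d$, we will need only $2n+2$ conditions.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $\ell_1<\dots<\ell_n$ be the first $n$ primes, and let $d$ be their product.
Then $\ell_n=O(n\log n)$ and $\log d=O(n\log n)$. Put $m:=2n+2$ and
$M:=m^2d^{2m}$. By Linnik's theorem~\cite{Li}, there is a prime
$p\equiv1\pmod M$ with $p\le M^c$, where $c$ is an absolute constant. This prime
satisfies $d\mid(p-1)$ and $p>M$, and $\log p=O(n^2\log n)$. Apply
Lemma~\ref{run}, with $\omega_0$ a generator of $\mu_d$ and
$\omega_1=\dots=\omega_{m-1}=1$. The resulting pair $(p,a)$ is $n$-good.

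Now let $(p,a)$ be any $n$-good pair, and put $s:=(p-1)/d$. Given $\Phi$, take
$N$ and $\nu$ as in Lemma~\ref{encode}, and define
\[
h:=a+2N,\qquad f:=x\,h(x^s),\qquad g:=x^{p-2}h(x^s).
\]
Both $f$ and $g$ have at most $n\ell_n^3+1$ terms and degree less than $2p$, and
they can be computed in the stated time.

Let $S:=\{\zeta\in\mu_d:\nu(\zeta)=0\}$. By Lemma~\ref{encode}, this is a proper
subset of $\mu_d$ which is closed under inversion, and it is empty exactly when
$\Phi$ is unsatisfiable. For $\zeta\in S$ we have $h(\zeta)^s=a^s$, which
generates $\mu_d$. For $\zeta\in\mu_d\setminus S$ we have $h(\zeta)=a+j$ with
$2\le j\le 2n$, so that $h(\zeta)^s=1$. By Corollary~\ref{two}, each of $f$ and
$g$ permutes $\F_p$ if and only if $\Phi$ is unsatisfiable. In particular, (2)
holds.

To finish the proof of (1), suppose that $\Phi$ is unsatisfiable. Then all
values of $h+1$ and $h-1$ on $\mu_d$ lie in $\{a+1,\dots,a+2n+1\}$, so their
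$s\tth$ powers equal $1$. Applying Corollary~\ref{two} to $h\pm1$ and the empty
set shows that $f\pm x$ permutes $\F_p$. Finally, pick $z\in\F_p^*$ and put
$\zeta:=z^s$. Then $g(z)=h(\zeta)/z$ is nonzero and $g(z)^s=1/\zeta$. Since
$h(1/\zeta)=h(\zeta)$, we get
\[
g(g(z))=\frac{h(1/\zeta)}{h(\zeta)/z}=z.
\]
As $g(0)=0$, it follows that $g$ is an involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal Q$ be any of the four sets in the theorem. Primality can be tested
in polynomial time~\cite{AKS}, and a sparse polynomial can be evaluated in
polynomial time by repeated squaring. The failure of a polynomial to permute
$\F_p$ is witnessed by two elements having the same image, and its failure to be
an involution is witnessed by a single element. Hence $\mathcal Q\in\coNP$.
Since $\Ppoly$ is closed under complementation, this proves the ``if'' direction
of both assertions.

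For the converses, given an $n$-good pair $(p,a)$ and a formula $\Phi$ of size
$n$, let $F$ be the polynomial $g$ of Theorem~\ref{reduction} if $\mathcal Q$ is
the set of involutions, and the polynomial $f$ otherwise. Then
\begin{equation}
\tag{$*$}
\Phi\text{ is unsatisfiable}\quad\Longleftrightarrow\quad(p,F)\in\mathcal Q.
\end{equation}
Moreover, we can decide whether a pair $(p,a)$ is $n$-good in time
$(n\log p)^{O(1)}$. Indeed, it suffices to check that $p$ is prime, that
$d\mid(p-1)$ and $a\ne0$, that $a^{(p-1)/\ell}\ne1$ for each of the first $n$
primes $\ell$, and that $(a+j)^{(p-1)/d}=1$ for $1\le j\le2n+1$.

Suppose that $\mathcal Q\in\NP$. As a certificate for the unsatisfiability of
$\Phi$, take an $n$-good pair with $\log p=O(n^2\log n)$ together with a
certificate for $(p,F)\in\mathcal Q$. The verifier checks that the pair is
$n$-good, computes $F$, and checks the second certificate. By
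Theorem~\ref{reduction}, every unsatisfiable formula has such a certificate of
polynomial length. No satisfiable formula has one, since $(*)$ holds for
\emph{every} $n$-good pair. Thus $\coNP\subseteq\NP$, whence $\NP=\coNP$.

Suppose instead that $\mathcal Q\in\Ppoly$. For each $n$, fix one $n$-good pair
with $\log p=O(n^2\log n)$. This pair serves for all formulas of size $n$, so it
can be supplied as advice, along with circuits for $\mathcal Q$ on the
polynomially many input lengths that can arise. By $(*)$, unsatisfiability lies
in $\Ppoly$, and therefore $\NP\subseteq\Ppoly$.
\end{proof}

\begin{remark}
In a construction of this kind the number of values must be allowed to grow.
Suppose that $H\in\F_p[x]$ has $t$ terms, and that its values on $\F_p^*$ lie in
a known set $\{c_1,\dots,c_K\}\subseteq\F_p^*$ of size $K$. Then
$E_j:=\prod_{i\ne j}(H-c_i)/(c_j-c_i)$ has at most $(t+1)^{K-1}$ terms. The
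number of preimages of $z\in\F_p^*$ under $xH(x)$ is at most $K<p$, and its image
in $\F_p$ is $\sum_jE_j(z/c_j)$. Hence $xH(x)$ permutes $\F_p$ if and only if
$\sum_jE_j(x/c_j)\equiv1\pmod{x^{p-1}-1}$. For bounded $K$ this can be checked in
polynomial time.
\end{remark}

\section{Extension fields and primes in progressions}
\label{sec ext}

In this section we prove Theorem~\ref{ext}. If $q=p^k$ and $d$ divides
$(q-1)/(p-1)$, then every element of $\F_p^*$ is a $d\tth$ power in $\F_q$, so
the prime field itself supplies the run of power residues which we need. This
use of a subfield to construct permutation polynomials occurs in the work of
Laigle-Chapuy~\cite{LC} and Zieve~\cite{Z}. It remains to find suitable $p$ and
$d$ quickly.

Write $\pi(X)$ for the number of primes up to $X$, and $\pi(X;d,b)$ for the
number of these which are congruent to $b$ modulo $d$. We use the following
special case of a result of Alford, Granville and
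Pomerance~\cite[(0.3) and \S2]{AGP}.

\begin{thm}
\label{agp}
There are absolute constants $D$ and $X_0$ with the following property. For each
$X\ge X_0$ there is a set $\mathcal D(X)$ of at most $D$ integers, all greater
than $1$, such that
\[
\pi(X;d,b)\ge\frac{\pi(X)}{2\varphi(d)}
\]
whenever $1\le d\le X^{1/3}$, $\gcd(b,d)=1$, and no member of $\mathcal D(X)$
divides~$d$.
\end{thm}

\begin{lemma}
\label{find}
Fix $k\ge2$. There is a randomized algorithm which, given $n\ge3$, runs in
expected time $n^{O(1)}$ and always outputs distinct primes
$\ell_1,\dots,\ell_n$ of size $O(n\log n)$ and a prime $p>n$ with
$\log p=O(n\log n)$, such that $\ell_1\cdots\ell_n$ divides $(p^k-1)/(p-1)$.
The implied constants may depend on $k$.
\end{lemma}

\begin{proof}
We may take $D$ and $X_0$ to be positive integers, with $X_0$ so large that
$\pi(X)\ge X/\log X$ and $X^{2/3}\ge4\log X$ for all $X\ge X_0$. List the first
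$(D+1)n$ primes congruent to $1$ modulo $k$. By the prime number theorem for
arithmetic progressions, they have size $O(n\log n)$. Divide them into $D+1$
blocks of $n$ primes, with products $d_0,\dots,d_D$. For each listed prime $\ell$,
find by exhaustive search an element of order $k$ in $\F_\ell^*$. For each $t$,
the Chinese remainder theorem then gives an integer $b_t$ which has order $k$
modulo every prime factor of $d_t$. Put
\[
X:=\max(X_0,d_0^3,\dots,d_D^3),
\]
so that $\log X=O(n\log n)$.

The algorithm chooses $t\in\{0,\dots,D\}$ uniformly at random, and then chooses
$p$ uniformly among the integers in $[1,X]$ congruent to $b_t$ modulo $d_t$. It
repeats this until $p$ is a prime greater than $n$, and then outputs $p$ and the
prime factors of $d_t$. Each such factor divides $p^k-1$ but not $p-1$, so the
output is correct.

To bound the running time, note that the $d_t$ are pairwise coprime, so each
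member of $\mathcal D(X)$ divides at most one of them. Hence some $d_t$ is
divisible by no member of $\mathcal D(X)$. For this $t$ there are at most
$2X/d_t$ choices for $p$. Since $d_t>n$, at most one of these is at most $n$. By
Theorem~\ref{agp}, the number of choices which are primes greater than $n$ is at
least
\[
\frac{X}{2d_t\log X}-1\ge\frac{X}{4d_t\log X}.
\]
Thus each trial succeeds with probability at least $1/(8(D+1)\log X)$, and the
expected number of trials is $O(n\log n)$.
\end{proof}

\begin{remark}
The device of evading the exceptional moduli by using several disjoint blocks of
primes is taken from \cite{AIRR}, where it is applied to the residue class~$1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ext}]
The problem lies in $\coNP$: a witness that $f$ does not permute $\F_{p^k}$
consists of an irreducible polynomial of degree $k$ over $\F_p$ and two elements
of the resulting field which have the same image under $f$.

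Let $\Phi$ be a formula of size $n$. Obtain $\ell_1,\dots,\ell_n$ and $p$ from
Lemma~\ref{find}, and put $q:=p^k$, $d:=\ell_1\cdots\ell_n$ and $s:=(q-1)/d$.
Then $p\nmid d$, and $p-1$ divides $s$. Compute $N$ as in Lemma~\ref{encode}, and
output $p$ and $f:=xN(x^s)$. This takes expected polynomial time.

Let $S:=\{\zeta\in\mu_d:\nu(\zeta)=0\}$, which is a proper subset of $\mu_d$
closed under inversion. For $\zeta\in S$ we have $N(\zeta)^s=0$. For
$\zeta\in\mu_d\setminus S$ we have $1\le\nu(\zeta)\le n<p$, so
$N(\zeta)\in\F_p^*$ and therefore $N(\zeta)^s=1$. By Corollary~\ref{two} with
$\omega=0$, the polynomial $f$ permutes $\F_q$ if and only if $S$ is empty, that
is, if and only if $\Phi$ is unsatisfiable.
\end{proof}

\end{document}
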